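\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\be}{\bm e}
\newcommand{\bn}{\bm n}
\newcommand{\bo}{\bm o}
\newcommand{\bg}{\bm g}
\newcommand{\bt}{\bm\theta}

\begin{document}

\title{Mass, distance and recession redshift of AGN black holes\\
from arbitrarily warped accretion disks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Closed general relativistic formulas relate the mass $M$ and distance $D$ of a
black hole (BH) to the frequency shifts and sky positions of the megamasers that
orbit it. The available formulas describe either an edge-on orbit or a slight
linear warp. In the second case they contain the peculiar redshift of the galaxy
and three degenerate disk parameters. The aim of this work is to remove these
inputs for a Schwarzschild BH whose disk has a warp of any shape and amplitude.
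It is first shown that no warp can separate $M$ from $D$ unless a time or a
length is measured. Exact expressions for $M$, $D$ and the recession redshift
$z_{rec}$ are then derived from the positions and frequency shifts of two masers
at generic phases of one ring, together with their rates of change. They include
light bending to all orders and hold down to the photon sphere. The product
$(1+z_{rec})D$ is an elementary function of the data. The three separate
quantities follow from the unique root of one equation, which is also elementary
if one maser lies on the midline. Two further inversions need no proper motions
and cover edge-on rings. One uses two midline masers and a systemic one, and is
exact for all stable orbits. The other, for weak fields, uses eight measured
numbers for eight unknowns and converges geometrically to the exact solution.
\end{abstract}

\section{Introduction}
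\label{sec:intro}

The mass and distance of a supermassive black hole (BH) are needed for almost any
study of its role in its galaxy, and the water megamasers of active galactic
nuclei (AGNs) give geometric access to both. Very long baseline interferometry
resolves these masers into a thin Keplerian disk \cite{Miyoshi}. The drift of
their spectral lines, or their proper motion, then fixes the distance
\cite{Herrnstein99}. The disks are warped \cite{Herrnstein05}, and the standard
analyses describe the warp by low-order polynomials in the radius, which are
fitted together with the BH parameters \cite{Humphreys,Reid,Pesce} (see
\cite{Boom,Stiskalek} for recent reexaminations).

A complementary general relativistic (GR) method seeks closed formulas for the BH
parameters in terms of observables \cite{Herrera,Banerjee}. Applied to maser
positions and frequency shifts, it gives the mass-to-distance ratio $M/D$
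\cite{Nucamendi}. Momennia et al.\ \cite{Momennia} separated $M$ from $D$ by
adding the redshift rapidity, i.e.\ the time derivative of the frequency shift,
for emitters on the midline or near the line of sight (LOS); extensions to other
metrics are given in \cite{Morales,MomenniaKerr,Rojas}. Fern\'andez-Moreno et
al.\ \cite{Fernandez} allowed any two emitters placed symmetrically about the
LOS, with the peculiar redshift of the galaxy as an input. Both \cite{Momennia}
and \cite{Fernandez} relate the emission angle to the orbital phase by Euclidean
geometry. Gonz\'alez-Salud et al.\ \cite{Salud} kept the light bending integral
and a finite observer distance, and introduced the derivative of the redshift
with respect to the sky angle. In \cite{Momennia,Fernandez,Salud} the observer
lies in the plane of the orbit.

The warp was brought into this method by Gonz\'alez-Ju\'arez and Herrera-Aguilar
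\cite{GH}. They considered two midline masers at a common radius of a disk with a
slight linear warp, and obtained separate formulas for $M$ and $D$. These
formulas contain the peculiar redshift and three disk parameters. As the authors
point out, the disk parameters are degenerate, which limits the use of the
result.

In this work the orientation of the disk is an arbitrary function of the radius,
and light bending is treated exactly. The mass, the distance, the recession
redshift and the local orientation of the disk are all obtained as outputs, from
masers that share one ring. The masers need not be placed symmetrically or on the
midline. It is also shown that some time-domain information is indispensable, and
that with the usual observables one maser per ring is not enough.

Several ingredients are known. The frequency shift of an inclined ring and the
position angle of its image go back to Luminet \cite{Luminet} (see
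\cite{Kocherlakota} for moving sources in spherically symmetric metrics). The
linear dependence of the shift on the sky offset appears, for edge-on orbits, in
\cite{Salud}. Comparing a velocity with an angular rate \cite{Herrnstein99} and
reading an acceleration as a depth along the LOS \cite{Moran} are standard
Newtonian ideas. The contribution made here is the relativistic inversion for an
arbitrary warp, together with the proofs of its uniqueness.

Section~\ref{sec:method} derives the exact observables of a warped disk.
Section~\ref{sec:decoupling} begins with the data that cannot determine $M$ and
$D$. The three inversions follow in Subsections
\ref{ss:main}--\ref{ss:two}, and Subsection~\ref{ss:newton} compares them with
the Newtonian treatment. Section~\ref{sec:discussion} discusses their scope.

\section{GR method for an arbitrarily warped disk}
\label{sec:method}

With $G=c=1$, and with the angular coordinates represented by a unit vector
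$\be$, the Schwarzschild metric is
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2\,d\be\cdot d\be,\qquad f=1-\frac{2M}{r}.
\end{equation}
The disk consists of rings. A maser at radius $r_e>3M$ follows a circular
geodesic whose angular momentum has direction $\bn(r_e)$, and no restriction is
placed on the function $\bn$. Let $u=M/r_e$ (denoted $\tilde M$ in \cite{GH}) and
let $\varphi$ be the azimuth in the plane of the ring. Then
\begin{equation}
U^t=\frac{1}{\sqrt{1-3u}},\qquad
\Omega\equiv\frac{d\varphi}{dt}=\frac{\sqrt u}{r_e}=\frac{u^{3/2}}{M},\qquad
U^\varphi=\Omega\,U^t,
\label{eq:U}
\end{equation}
and $\be'=\bn\times\be$, where a prime denotes $d/d\varphi$.

Let the unit vector $\bo$ point from the BH to the observer, and define
$\cos i=\bn\cdot\bo$ and $\mu=\cos\gamma=\be\cdot\bo$. Exactly face-on rings and
masers exactly behind the BH are excluded. The vectors
$\hat{\bm x}=\bn\times\bo/\sin i$ and $\hat{\bm y}=\bo\times\hat{\bm x}$ span the
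sky, with $\hat{\bm x}$ toward the receding node of the ring. In this basis
\begin{equation}
\bn=\sin i\,\hat{\bm y}+\cos i\,\bo,\qquad
\be=\sin\gamma\,\bm m+\cos\gamma\,\bo,\qquad
\bm m=\cos\psi\,\hat{\bm x}+\sin\psi\,\hat{\bm y}.
\end{equation}
The condition $\bn\cdot\be=0$ reads
\begin{equation}
\cos i\cos\gamma=-\sin i\sin\gamma\sin\psi ,
\label{eq:plane}
\end{equation}
while the $\bo$ components of $\be'=\bn\times\be$, $\be\times\be'=\bn$ and
$\be''=-\be$ give, in this order,
\begin{equation}
\gamma'=\sin i\cos\psi,\qquad
\psi'=\frac{\cos i}{\sin^2\gamma},\qquad
\gamma''=(1-\gamma'^2)\cot\gamma .
\label{eq:rates}
\end{equation}
Since $\mu$ is a sinusoid in $\varphi$ of amplitude $\sin i$, one also has
$\gamma'^2\sin^2\gamma=\sin^2i-\mu^2$.

By spherical symmetry, a photon that reaches the observer stays in the plane of
$\be$ and $\bo$. For the direct image, with impact parameter $b$, its conserved
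angular momentum and energy satisfy $\bm L_\gamma/E_\gamma=b\,\bm m\times\bo$.
The maser is seen at the offset
\begin{equation}
\bt=\Theta\,\bm m,\qquad b=D\,\Theta
\end{equation}
from the BH, where $D$ is the angular-diameter distance. As in \cite{GH}, the BH
position on the sky is taken as known and the observer is distant, $r_e/D\to0$.
Below, ``exact'' means that no other approximation is made within this model.

\subsection{Frequency shift and recession of the host galaxy}

The emitted frequency is $-k_\nu U^\nu=U^t(E_\gamma-\Omega\,\bn\cdot\bm L_\gamma)$,
and $\bn\cdot(\bm m\times\bo)=-\sin i\cos\psi$. The peculiar and cosmological
redshifts multiply the frequency ratio \cite{Davis} by a constant
$Z=1+z_{rec}$, which is treated here as unknown. (In \cite{GH},
$Z=\sqrt{(1+z_p)/(1-z_p)}$.) The total shift $S\equiv1+z_{tot}$ is therefore
$S=ZU^t(1+\Omega b\sin i\cos\psi)$, that is,
\begin{equation}
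S=A+\bg\cdot\bt,\qquad A=\frac{Z}{\sqrt{1-3u}},\qquad
\bg=g\,\hat{\bm x},\qquad g=A\,\Omega D\sin i=ZD\,U^\varphi\sin i .
\label{eq:affine}
\end{equation}
On each ring the frequency shift is an affine function of the sky position,
however strong the light bending is.

The proper times of detector and emitter are related by $d\tau_d=S\,d\tau_e$.
With a dot denoting $d/d\tau_d$, any quantity $F$ attached to a maser thus obeys
\begin{equation}
S\dot F=U^\varphi F' .
\label{eq:clock}
\end{equation}

\subsection{Light bending and redshift rapidity}

Put $\beta=b/r_e$, and describe the ray by $\xi=r_e/r$ as a function of the angle
$\vartheta$ from $\bo$. The null geodesic equation is
$\xi_{\vartheta\vartheta}+\xi=3u\xi^2$, with $\xi(0)=0$ and
$\xi_\vartheta(0)=1/\beta$. Equivalently,
\begin{equation}
\xi(\vartheta)=\frac{\sin\vartheta}{\beta}
+3u\int_0^\vartheta\sin(\vartheta-s)\,\xi(s)^2\,ds ,
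\label{eq:volterra}
\end{equation}
and the ray meets the maser when $\xi(\gamma)=1$. For $0<\vartheta<\pi$ the source
term and the kernel are positive, so $\xi>0$. The derivatives of $\xi$ with
respect to $1/\beta$ and to $u$ solve linear Volterra equations with positive
sources and kernels, so they are positive too. Hence $\xi(\gamma)=1$ defines a
unique analytic function $\beta(\gamma,u)$, and
\begin{equation}
\partial_u\beta>0\qquad\text{for}\quad 0<\gamma<\pi,\quad 0\le u<1/3 .
\label{eq:mono}
\end{equation}

The first integral $\xi_\vartheta^2=\beta^{-2}-\xi^2+2u\xi^3$ shows that
\begin{equation}
\sigma\equiv\beta\sqrt{1-2u}\le1 ,
\end{equation}
with equality when $k^r=0$ at emission. Following \cite{GH}, this last condition
defines the \emph{midline} masers. It fixes an angle $\gamma=\gamma_m(u)$.
Differentiating (\ref{eq:volterra}) shows that $\xi_\vartheta>0$ for
$\vartheta\le\pi/2$, and that $\gamma_m-\pi/2$ is positive and $O(u)$. In
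particular, a ray with $\gamma\le\pi/2$ has no turning point, and for it
\begin{equation}
\gamma=\Gamma(\sigma,u)\equiv\int_0^1\frac{\sigma\,d\xi}{\sqrt W},\qquad
W=1-\sigma^2\xi^2-2u\,(1-\sigma^2\xi^3).
\label{eq:Gamma}
\end{equation}

It is convenient to write $\beta=\Lambda\sin\gamma$. By (\ref{eq:Gamma}), $\beta$
is odd and analytic in $\gamma$ near $\gamma=0$, with unit slope. Thus
$\Lambda(\mu,u)$ is analytic for $-1<\mu\le1$, and $\Lambda(1,u)=1$. One
iteration of (\ref{eq:volterra}), with
$\int_0^\gamma\sin(\gamma-s)\sin^2s\,ds=(1-\mu)^2/3$, gives
\begin{equation}
\Lambda=1+u\,\frac{1-\mu}{1+\mu}+O(u^2),
\label{eq:Lambda}
\end{equation}
in agreement with Beloborodov's bending formula \cite{Beloborodov}.

Finally, (\ref{eq:affine}) can be written as $S=A(1+\sqrt u\,\beta\gamma')$.
Applying (\ref{eq:clock}) and (\ref{eq:rates}) yields the exact redshift rapidity
measured on Earth,
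\begin{equation}
S\dot S=NH,\qquad N=\frac{A\,u^2}{M\sqrt{1-3u}},
\label{eq:rapidity}
\end{equation}
where
\begin{equation}
H=\gamma'^2\,\partial_\gamma\beta+(1-\gamma'^2)\,\beta\cot\gamma
=\mu\Lambda-(\sin^2i-\mu^2)\,\partial_\mu\Lambda .
\label{eq:H}
\end{equation}

\section{Decoupling without a model of the warp}
\label{sec:decoupling}

Two obstructions show which data are needed. The first is a symmetry. Multiply
$M$, $D$ and all orbital radii by $\lambda>0$, and replace $\bn(r)$ by
$\bn(r/\lambda)$. The quantities $u$, $i$, $\gamma$, $\psi$, $b/D$ and $\Omega D$
do not change, and so neither does any $\bt$ or $S$. Therefore \emph{no function
of sky positions and frequency shifts alone can give $M$ or $D$, whatever the
warp}. The formulas of \cite{GH} are consistent with this. There the inclination
is $\theta_0+D(k\theta_1+\Theta\,di/dr)$, where $k\theta_1$ and $di/dr$ are inverse
lengths. A maser map can fix at most their products with $D$, so those formulas
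need a length calibrated by other means. Time derivatives are divided by $\lambda$
under the scaling, and they can supply the missing unit.

The second obstruction remains when rapidities are measured. Fix $(M,D,Z)$. A
maser on a ring that is not edge-on is locally specified by its position angle on
the sky and by $(r_e,\gamma,\gamma')$, with $|\gamma'|<1$. The quantities
$(D\Theta,S,\dot S)$ are analytic functions of these three variables on a
connected domain. For small $u$ they reduce to $r_e\sin\gamma$,
$Z(1+\sqrt u\,\gamma'\sin\gamma)$ and $M\cos\gamma/r_e^2$, so that at leading order
\begin{equation}
\left|\frac{\partial(D\Theta,S,\dot S)}{\partial(r_e,\gamma,\gamma')}\right|
=Z\sqrt u\,\frac{M}{r_e^2}\,\sin\gamma\,\bigl|3\cos^2\gamma-1\bigr| .
\end{equation}
The exact Jacobian is thus not identically zero and, being analytic, vanishes only
on a set of measure zero. Take finitely many masers outside this set, at distinct
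radii. By the implicit function theorem, the data of each maser are reproduced
exactly for every $(M,D,Z)$ near the true values. The radii remain distinct, so a
smooth $\bn(r)$ interpolates the new normals. Hence \emph{with a free warp, the
positions, shifts and rapidities of generic masers on distinct rings determine
none of $M$, $D$, $M/D$ and $Z$}.

The next simplest configuration is two points of one ring. These may be two
masers, or one maser at two epochs.

\subsection{BH mass, distance and recession redshift in terms of observables}
\label{ss:main}

Consider two points $j=1,2$ of a ring that is not edge-on. The data are the
positions $\bt_j$, the shifts $S_j$, the proper motions $\dot\bt_j$ and one
rapidity $\dot S_1$. Put $\bm\Delta=\bt_1-\bt_2$. Equation (\ref{eq:affine}) gives
$\bg\cdot\bm\Delta=S_1-S_2$ and $\bg\cdot\dot\bt_1=\dot S_1$. If $\dot\bt_1$ is not
parallel to $\bm\Delta$, it follows that
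\begin{equation}
\bg=\frac{\dot S_1\,\bo\times\bm\Delta-(S_1-S_2)\,\bo\times\dot\bt_1}
{\bo\cdot(\bm\Delta\times\dot\bt_1)},\qquad A=S_1-\bg\cdot\bt_1 .
\label{eq:gA}
\end{equation}
The direction of $\bg$ is the line of nodes. The angles $\psi_j$, measured from
$\bg$ to $\bt_j$, are therefore known.

The next step uses the fact that light bending displaces an image only radially.
The rate of change of the position angle is free from the bending integral.
Define the observables
\begin{equation}
h_j\equiv S_j\dot\psi_j=S_j\,\frac{\bo\cdot(\bt_j\times\dot\bt_j)}{\Theta_j^2}.
\end{equation}
Equation (\ref{eq:plane}) gives $1/\sin^2\gamma=1+\tan^2i\,\sin^2\psi$. Combining
this with (\ref{eq:rates}) and (\ref{eq:clock}),
\begin{equation}
h_j=p+q\sin^2\psi_j,\qquad p\equiv U^\varphi\cos i,\qquad
q\equiv U^\varphi\,\frac{\sin^2i}{\cos i}.
\end{equation}
If $\sin^2\psi_1\ne\sin^2\psi_2$, this linear system has the solution
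\begin{equation}
q=\frac{h_1-h_2}{\sin^2\psi_1-\sin^2\psi_2},\qquad p=h_1-q\sin^2\psi_1 ,
\label{eq:pq}
\end{equation}
from which
\begin{equation}
U^\varphi=\sqrt{p(p+q)},\qquad \cos i=\frac{p}{\sqrt{p(p+q)}},\qquad
U^\varphi\sin i=\sqrt{pq}.
\label{eq:incl}
\end{equation}
Substitution in the last expression of (\ref{eq:affine}) gives
\begin{equation}
\boxed{\;(1+z_{rec})\,D=\frac{g}{\sqrt{pq}}\;}
\label{eq:ZD}
\end{equation}
Neither the form of $f$ nor the geodesic values (\ref{eq:U}) were needed for
(\ref{eq:incl}) and (\ref{eq:ZD}). They hold for uniform motion on any circle
centered on the origin of a static, spherically symmetric, asymptotically flat
metric.

For Schwarzschild geodesics, (\ref{eq:U}) and $Z=A\sqrt{1-3u}$ now give
\begin{equation}
\boxed{\;M=\frac{u^{3/2}}{\sqrt{(1-3u)\,p\,(p+q)}},\qquad
D=\frac{g}{A\sqrt{(1-3u)\,pq}},\qquad Z=A\sqrt{1-3u}\;}
\label{eq:main}
\end{equation}
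and $r_e=M/u$. It remains to express $u$ through the same data. The angle
$\gamma_j$ is known from $\cot\gamma_j=-\tan i\,\sin\psi_j$, and (\ref{eq:affine})
shows that $\Omega b_j$ is observable:
\begin{equation}
V_j\equiv\frac{g\,\Theta_j}{A}\sqrt{\frac{p+q}{q}}
=\Omega b_j=\sqrt u\,\beta(\gamma_j,u).
\label{eq:V}
\end{equation}
By (\ref{eq:mono}) the right side increases strictly with $u$ on $(0,1/3)$, so the
true value of $u$ is its only root.

Thus \emph{for any warp and any $r_e>3M$, two points of a ring that satisfy the
two conditions above determine $M$, $D$, $z_{rec}$, $r_e$ and the plane of the
ring, exactly and uniquely}. Both conditions can be checked on the data.

In three situations the root is elementary, and (\ref{eq:main}) is then an
explicit algebraic function of the observables.
\begin{enumerate}
\item If maser $j$ lies on the midline, then $\beta=1/\sqrt{1-2u}$ and
\begin{equation}
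u=\frac{V_j^2}{1+2V_j^2}.
\label{eq:umid}
\end{equation}
\item Suppose that a second ring, marked by bars, is observed in the same way. Its
plane and all four phases may be generic. Since $u^{3/2}=MZU^\varphi/A$, the ratio
$\kappa\equiv\bar u/u=[A\bar U^\varphi/(\bar AU^\varphi)]^{2/3}$ is known. The
relation $Z^2=A^2(1-3u)=\bar A^2(1-3\kappa u)$ then gives
\begin{equation}
u=\frac{A^2-\bar A^2}{3\,(A^2-\kappa\bar A^2)} .
\label{eq:utwo}
\end{equation}
The denominator does not vanish, because $A>\bar A$ if $\kappa<1$ and $A<\bar A$
if $\kappa>1$.
\item If $Z$ is supplied, as in \cite{GH,Fernandez}, then $u=(1-Z^2/A^2)/3$.
\end{enumerate}
Otherwise (\ref{eq:Lambda}) gives the weak-field expansion
$u=u_0[1-2u_0\tan^2(\gamma_j/2)+O(u_0^2)]$, with $u_0=V_j^2/\sin^2\gamma_j$.

\subsection{Midline and systemic masers}
\label{ss:three}

Proper motions are difficult to measure, and many maser disks are close to
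edge-on. An exact inversion suited to these cases uses the midline pair of
\cite{GH} and one systemic maser of the same ring.

The two midline masers have the same angle $\gamma_m$ and the same offset
$\Theta$. By (\ref{eq:plane}) they have equal $\sin\psi$ and opposite $\cos\psi$.
Let $R>B$ be their values of $S$, and let $2X=|\bt_R-\bt_B|$ be their separation.
Then $\hat{\bm x}=(\bt_R-\bt_B)/2X$, and (\ref{eq:affine}) gives $A=(R+B)/2$ and
$g=(R-B)/2X$. Since $\Omega b=\sqrt{u/(1-2u)}$ on the midline,
\begin{equation}
w\equiv\frac{R-B}{R+B}\,\frac{\Theta}{X}=\sqrt{\frac{u}{1-2u}}\,\sin i .
\label{eq:w}
\end{equation}
For $X=\Theta$ this is the relation used in \cite{GH}. In general
(\ref{eq:plane}) gives $X/\Theta=\sqrt{1-\cot^2i\,\cot^2\gamma_m}$.

Let the third maser have data $\bt_s$, $S_s$ and $\dot S_s$. Assume that the ring
is stable, $u\le1/6$, and that this maser lies on the near side with
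$\gamma_s\le55^\circ$. Its angle $\psi_s$ is known, and so is
\begin{equation}
\sigma=\Theta_s/\Theta ,
\end{equation}
because $\Theta$ corresponds to $\sigma=1$. By (\ref{eq:plane}) and
(\ref{eq:Gamma}), $\cot i=-\sin\psi_s\tan\Gamma(\sigma,u)$. Eliminating $i$ from
(\ref{eq:w}) leaves a single equation for $u$:
\begin{equation}
\frac{u}{(1-2u)\,\bigl[1+\sin^2\psi_s\,\tan^2\Gamma(\sigma,u)\bigr]}=w^2 .
\label{eq:root}
\end{equation}

This equation has only one admissible root. To see it, note that for
$0\le\xi\le1$
\[
3(1-\sigma^2\xi^2)-2(1-\sigma^2\xi^3)=1-\sigma^2(3\xi^2-2\xi^3)\ge0 .
\]
Hence $W\ge\frac23(1-3u)(1-\sigma^2\xi^3)$, and
\begin{equation}
0\le\partial_u\Gamma=\int_0^1\frac{\sigma\,(1-\sigma^2\xi^3)}{W^{3/2}}\,d\xi
\le\frac{3\,\Gamma}{2(1-3u)}\le3\,\Gamma .
\end{equation}
The values of $u\le1/6$ with $\Gamma\le55^\circ$ therefore form an interval. On it,
the logarithmic derivative of the left side of (\ref{eq:root}) is
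\begin{equation}
\frac{1}{u(1-2u)}
-\frac{\sin^2\psi_s\,(1+\tan^2\Gamma)}{1+\sin^2\psi_s\tan^2\Gamma}\;
2\tan\Gamma\;\partial_u\Gamma\;\ge\;9-6\,\Gamma\tan\Gamma\;>\;0 ,
\end{equation}
since the second fraction is at most $1$ and $\Gamma\tan\Gamma<1.38$. The left
side of (\ref{eq:root}) is strictly increasing, as required.

Once $u$ is known, so are $\gamma_s$ and $i$. The first form of (\ref{eq:H}) then
gives $H$, with
\[
\gamma'=\sin i\cos\psi_s,\qquad \beta=\frac{\sigma}{\sqrt{1-2u}},\qquad
\partial_\gamma\beta=\frac{1}{\sqrt{1-2u}\;\partial_\sigma\Gamma}.
\]
It is a weighted mean of two positive terms, so $\dot S_s>0$. Equation
(\ref{eq:rapidity}) and $D\Theta=r_e/\sqrt{1-2u}$ finally yield
\begin{equation}
\boxed{\;M=\frac{(R+B)\,u^2H}{2\sqrt{1-3u}\;S_s\dot S_s},\qquad
D=\frac{M}{u\sqrt{1-2u}\;\Theta},\qquad Z=\frac{R+B}{2}\sqrt{1-3u}\;}
\label{eq:three}
\end{equation}
Thus \emph{for $r_e\ge6M$ and $\gamma_s\le55^\circ$, the position, shift and
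rapidity of one systemic maser replace the three disk parameters and the peculiar
redshift required in \cite{GH}, and the solution is exact and unique in this
range}.

The formulas are simplest when the observed ring is edge-on and the systemic maser
is on the LOS; the rest of the disk may still be warped in any way. Then
$X=\Theta$, $S_s=A$ and $H=1$. With $P=3R^2-2RB+3B^2$, Eq.~(\ref{eq:w}) gives
$u=(R-B)^2/P$ and $1-3u=4RB/P$, and (\ref{eq:three}) becomes
\begin{equation}
M_0=\frac{(R-B)^4}{2\sqrt{RB}\,P^{3/2}\,\dot S_s},\qquad
D_0=\frac{(R-B)^2}{2(R+B)\sqrt{RB}\;\Theta\,\dot S_s},\qquad
Z_0=(R+B)\sqrt{\frac{RB}{P}} .
\label{eq:edgeon}
\end{equation}
Here $\Theta$ is half the separation of the midline masers, so the BH position
does not enter.

If the ring is inclined and the systemic maser is at conjunction
($\cos\psi_s=0$), then $S_s=A$, $\sin i=\cos\gamma_s$ and $H=\Lambda\sin i$.
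Moreover $\sin\gamma_s=\sigma[1+O(u)]$, $\Lambda=1+O(u\sigma^2)$ and
$X/\Theta=1+O(u^2\sigma^2)$. Substitution in (\ref{eq:w}) and (\ref{eq:three})
gives
\begin{equation}
M=\frac{M_0}{(1-\sigma^2)^{3/2}},\qquad D=\frac{D_0}{\sqrt{1-\sigma^2}},\qquad Z=Z_0,
\end{equation}
with relative errors $O(u\sigma^2)$.

\subsection{Two masers at generic orbital phases}
\label{ss:two}

Real high-velocity masers are scattered about the midline. Suppose then that only
$\bt_j$, $S_j$ and $\dot S_j$ are known, at two points of a ring of any
inclination, edge-on included. These are eight numbers for eight unknowns: $M$,
$D$, $Z$, $r_e$, two orientation angles and two phases.

Put $\rho=r_e/D$, $Q_j=S_j\dot S_j$ and $Q=\sqrt{Q_1^2+Q_2^2}$. All effects of light
bending can be collected in the vector
\begin{equation}
\delta=(\Lambda_1-1,\ \Lambda_2-1,\ \epsilon_1,\ \epsilon_2),\qquad
\epsilon_j=\frac{H_j-\mu_j}{\sqrt{H_1^2+H_2^2}} .
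\label{eq:delta}
\end{equation}
Suppose for the moment that $\delta$ is known, and define the corrected data
$\hat\bt_j=\bt_j/\Lambda_j$ and $\hat Q_j=Q_j-Q\epsilon_j$. By
(\ref{eq:rapidity}), $\hat\Theta_j=\rho\sin\gamma_j$ and $\hat Q_j=N\cos\gamma_j$.
Therefore $\hat\Theta_j^2/\rho^2+\hat Q_j^2/N^2=1$. If $\mu_1^2\ne\mu_2^2$, these two
equations give
\begin{equation}
\rho^2=\frac{\hat\Theta_1^2\hat Q_2^2-\hat\Theta_2^2\hat Q_1^2}{\hat Q_2^2-\hat Q_1^2},
\qquad
N^2=\frac{\hat\Theta_1^2\hat Q_2^2-\hat\Theta_2^2\hat Q_1^2}{\hat\Theta_1^2-\hat\Theta_2^2}.
\label{eq:rhoN}
\end{equation}
The directions of both masers in space, and hence the plane of the ring, follow:
\begin{equation}
\be_j=\frac{\hat\bt_j}{\rho}+\frac{\hat Q_j}{N}\,\bo,\qquad
\bn=\pm\frac{\be_1\times\be_2}{|\be_1\times\be_2|}.
\end{equation}
With $\ell_j=(\bn\times\bo)\cdot\bt_j/\rho$, Eq.~(\ref{eq:affine}) reads
$S_j=A(1+\sqrt u\,\ell_j)$, so that
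\begin{equation}
A=\frac{S_2\ell_1-S_1\ell_2}{\ell_1-\ell_2},\qquad
\sqrt u=\frac{S_1-S_2}{S_2\ell_1-S_1\ell_2}.
\label{eq:Au}
\end{equation}
The sign of $\bn$ is fixed by $\sqrt u>0$. The result is
\begin{equation}
\boxed{\;M=\frac{A\,u^2}{N\sqrt{1-3u}},\qquad
D=\frac{A\,u}{N\rho\sqrt{1-3u}},\qquad Z=A\sqrt{1-3u}\;}
\label{eq:two}
\end{equation}

These formulas are exact for the true $\delta$. For a trial $\delta$ they return
trial values of $\mu_1$, $\mu_2$, $i$ and $u$. Inserting those values in
(\ref{eq:delta}) gives a new vector $T(\delta)$. The map $T$ depends only on the
data, and the true $\delta$ is a fixed point. It will now be shown that in weak
fields the iteration $\delta_0=0$, $\delta_{k+1}=T(\delta_k)$ converges to it.

Fix $\eta>0$ and consider the configurations with
\begin{equation}
|\mu_1^2-\mu_2^2|\ge\eta,\qquad \mu_1,\mu_2\ge\eta-1 .
\label{eq:class}
\end{equation}
The formulas are homogeneous in each of $\bt_j$, $Q_j$ and $S_j$, so these data
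may be divided by the true $\rho$, $N$ and $A$, respectively. They then depend
continuously on $u$ and on the directions $(\be_1,\be_2,\bn)$, which range over a
compact set.

At $u=0$ and $\delta=0$ nothing degenerates. The numerators and denominators in
(\ref{eq:rhoN}) all equal $\mu_2^2-\mu_1^2$. Next,
$|\be_1\times\be_2|=\frac12|\be_1-\be_2|\,|\be_1+\be_2|\ge\eta/2$. Finally, both
denominators in (\ref{eq:Au}) equal $\ell_1-\ell_2$, and
$|\ell_1-\ell_2|\ge\eta/2$ because $\ell_j^2=\sin^2i-\mu_j^2\le1$. By compactness
there are $d>0$ and $u_*>0$, depending only on $\eta$, such that all these
quantities stay away from zero whenever the true $u$ is at most $u_*$ and
$|\delta|\le d$. In this range the trial values of $\ln\rho$, $\ln N$, $\ln A$,
$\mu_j$ and $\sin^2i$ have uniformly bounded derivatives with respect to $\delta$.

The normalized difference $S_1-S_2$ equals the true value of
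$\sqrt u\,(\ell_1-\ell_2)$. By (\ref{eq:Au}), the trial $u$ is therefore the true
$u$ times a factor that is bounded above and away from zero, and has bounded
derivatives. Since $\Lambda$ is analytic and equals $1$ at $u=0$, the vector
(\ref{eq:delta}) has the form $u\,\Phi(\mu_1,\mu_2,\sin^2i,u)$, with $\Phi$ analytic
near the set (\ref{eq:class}) for small $u$. After decreasing $d$ and $u_*$ if
necessary, there is thus a constant $C$, depending only on $\eta$, such that
\begin{equation}
|T(\delta)|\le Cu,\qquad |T(\delta)-T(\tilde\delta)|\le Cu\,|\delta-\tilde\delta|
\qquad\text{for }|\delta|,|\tilde\delta|\le d ,
\end{equation}
and such that the true vector obeys $|\delta_{true}|\le Cu$. Choose $u_*$ so that
also $Cu_*\le\min(d,1/2)$. Then $T$ is a contraction of the ball $|\delta|\le d$, and
\begin{equation}
|\delta_k-\delta_{true}|\le(Cu)^{k+1}.
\end{equation}
The same bound, up to a constant factor, holds for $\ln M$, $\ln D$ and $\ln Z$,
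whose derivatives with respect to $\delta$ are bounded. Any other configuration
obeying (\ref{eq:class}) and $u\le u_*$ with the same data would give a fixed point
of $T$ in the same ball, and hence the same parameters.

Thus \emph{under (\ref{eq:class}) and for $u\le u_*(\eta)$, the eight observables
determine the eight unknowns uniquely. The closed formulas
(\ref{eq:rhoN})--(\ref{eq:two}) applied to the raw data give $M$, $D$ and $Z$ with
relative error $O(u)$, and each iteration gains one power of $u$}. In the first
iteration it is enough to use
\begin{equation}
\Lambda_j-1\simeq u\,\frac{1-\mu_j}{1+\mu_j},\qquad
H_j-\mu_j\simeq u\left[\mu_j\,\frac{1-\mu_j}{1+\mu_j}
+\frac{2\,(\sin^2i-\mu_j^2)}{(1+\mu_j)^2}\right],
\end{equation}
which follow from (\ref{eq:Lambda}) and (\ref{eq:H}) and change $\delta_1$ only by
$O(u^2)$. Elementary operations therefore reach a relative error $O(u^2)$. A
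systemic maser and a high-velocity maser have $|\mu_1^2-\mu_2^2|\approx1$, which is
as far as possible from the degenerate case. By the second obstruction above, the
number of points on the ring cannot be lowered to one with these observables.

\subsection{Relativistic and Newtonian treatments compared}
\label{ss:newton}

For $u\to0$, Eq.~(\ref{eq:edgeon}) reduces to the familiar relations $M=v^4/a$ and
$D=v^2/(a\Theta)$, with $v=(R-B)/(R+B)$ and $a=\dot S_s$. Likewise
(\ref{eq:ZD}) reduces to the ratio of a velocity to an angular rate. It is the
time measurement that separates $M$ from $D$, and relativity supplies the
corrections.

This regular limit matters for the propagation of errors. In \cite{GH,Fernandez}
the ratio $u$ is read from the gravitational redshift, through
$u=(1-Z^2/A^2)/3$, so that
\begin{equation}
\frac{\partial\ln u}{\partial\ln Z}=-\frac{2(1-3u)}{3u}.
\end{equation}
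For the innermost maser of NGC~4258 the gravitational redshift $3u/2$ corresponds
to $7.45$~km\,s$^{-1}$ \cite{Nucamendi,GH}, i.e.\ $u\approx1.7\times10^{-5}$. An error
of $1$~km\,s$^{-1}$ in the recession velocity then changes $u$ by $13\%$. Equation
(\ref{eq:utwo}) also relies on the gravitational redshift, and is best suited to
strong fields. In contrast, (\ref{eq:V}), (\ref{eq:root}) and (\ref{eq:Au}) read
$u$ from the Doppler shift. For the same ring $R-B$ corresponds to about
$2400$~km\,s$^{-1}$, and an error of $1$~km\,s$^{-1}$ in it changes $u$ and $D_0$ by
$0.08\%$. The errors of the positions and rapidities must of course be added.

The exact rapidity (\ref{eq:rapidity}) also shows what earlier treatments leave
out. Keplerian fits use $\dot S=M\cos\gamma/r_e^2$ (see, e.g., \cite{Stiskalek}).
The leading correction is the light travel time factor
$A/S=1-\sqrt u\,\gamma'\sin\gamma+O(u)$. For a distant observer, the Euclidean
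approximation of \cite{Momennia,Fernandez} amounts to
$\Lambda=(1-2u\sin^2\gamma)^{-1/2}$. At a generic phase this differs from
(\ref{eq:Lambda}) already at first order in $u$.

\section{Discussion and conclusions}
\label{sec:discussion}

The central results are Eqs.~(\ref{eq:ZD})--(\ref{eq:umid}). They give the mass,
distance and recession redshift of a Schwarzschild BH from two points of one ring
of an arbitrarily warped disk, with exact light bending. In comparison with
\cite{GH}, the warp need be neither slight nor linear, no disk parameter or
peculiar redshift has to be supplied, and the masers need not lie on the midline.
The degeneracy left open there does not arise, because the orientation of each
observed ring is measured. In comparison with \cite{Momennia,Fernandez,Salud}, the
observer need not lie in the orbital plane. Equations (\ref{eq:three}) and
(\ref{eq:two}) reach the same quantities using only the kinds of data found in
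maser catalogues.

The results have the following limits. The orbits are circular geodesics, so spin,
eccentricity and the gravity of the disk are neglected. The BH position is an
input, except in (\ref{eq:edgeon}). The exact inversions require the root of one
monotonic equation, apart from the elementary cases listed. The constants $C$ and
$u_*$ of Subsection~\ref{ss:two} have been shown to exist but have not been
evaluated. No fit to observations has been attempted.

The main observational requirement is that the points used belong to one ring, an
assumption also made in \cite{GH,Fernandez}. It holds automatically for one maser
followed in time, although the two phases are then close and measurement errors
are amplified. For distinct masers the first two inversions provide tests of it.
In Subsection~\ref{ss:main}, both points must give the same root of (\ref{eq:V}),
and a second rapidity must satisfy $\dot S_2=\bg\cdot\dot\bt_2$. In
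Subsection~\ref{ss:three}, the data must satisfy $|\bt_R|=|\bt_B|$ and
$S_s=A+\bg\cdot\bt_s$.

Each ring that meets this requirement yields its own values of $M$, $D$ and
$z_{rec}$. Agreement between rings would test the circular orbit model, and
comparison with the usual fits would test how far megamaser distances depend on
the polynomial chosen for the warp.

\end{document}
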